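\documentclass[reqno,a4paper,10pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hol}{\mathcal{H}(\mathbb{D})}
\newcommand{\BMOA}{\mathrm{BMOA}}
\newcommand{\nm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Factorization of solutions in arbitrary order]
{Factorization of solutions of linear differential equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider the equation $f^{(k)}+A_{k-1}f^{(k-1)}+\dots+A_0f=0$ with analytic
coefficients in the unit disc. We prove that if the measures
$|A_j(z)|^2(1-|z|^2)^{2(k-j)-1}\,dm(z)$ are Carleson measures, of total norm $K$,
then every non-trivial solution has the form $Be^g$, where $B$ is a product of
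$k-1$ interpolating Blaschke products and $\nm{g}_{\BMOA}\lesssim 1+K$.
Every function of this form solves such an equation, and the linear dependence on
$K$ is sharp. This extends a theorem of Gr\"ohn on $f''+Af=0$. Analogous
factorizations are obtained for the $Q_s$ spaces and the Bloch space.

If the measures are merely finite, then every non-trivial solution is still a
Blaschke product times an outer function. This answers a question of Gr\"ohn,
Nicolau and R\"atty\"a, and follows from a criterion which also improves a theorem
of Pommerenke.
\end{abstract}

\maketitle


\section{Introduction}

We write $\Hol$ for the space of functions analytic in the unit disc $\D$. The
subject of this paper is the multiplicative structure of solutions of
\begin{equation}\label{eq:dek}
f^{(k)}+A_{k-1}f^{(k-1)}+\dots+A_1f'+A_0f=0,\qquad k\geq 2,
\end{equation}
where $A_0,\dots,A_{k-1}\in\Hol$. Our starting point is Gr\"ohn's factorization
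theorem \cite{G25} for the special case
\begin{equation}\label{eq:de2}
f''+Af=0 .
\end{equation}
We extend it to every order, find its sharp quantitative form, and show that a
factorization persists without the Carleson condition. The statements, and a
comparison with earlier work, are in Section~\ref{sec:results}.

We first fix the terminology for solutions. Let $\omega(z)=1-|z|^2$, and let $dm$
be area measure. An arc $I\subset\partial\D$ has length $|I|$, normalized by
$|\partial\D|=1$, and $S(I)=\{r\zeta:\zeta\in I,\ 1-|I|\le r<1\}$. For $s>0$, a
positive measure $\mu$ on $\D$ is an $s$-Carleson measure if
\[
[\mu]_s=\sup_I\frac{\mu(S(I))}{|I|^s}<\infty .
\]
The space $Q_s$ is formed by the functions $g\in\Hol$ for which
$\nm{g}_{Q_s}^2=[\,|g'|^2\omega^s\,dm\,]_s$ is finite. These spaces increase
strictly for $0<s\le1$, $Q_1=\BMOA$ with equivalent seminorms, and $Q_s$ is the
Bloch space $\mathcal B$ for $s>1$; see \cite{X}. A zero-free $F\in\Hol$ is outer if
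$\log|F|$ is the Poisson integral of an integrable function. A Blaschke product
times an outer function belongs to the Nevanlinna class. For this class and the
Hardy spaces $H^p$, see \cite{Du,Ga}.

Next we turn to zeros, which are always repeated according to multiplicity. Let
$\varphi_a(z)=(a-z)/(1-\overline az)$ and $\varrho(z,a)=|\varphi_a(z)|$. A sequence
$\Lambda\subset\D$, possibly finite or empty, is separated if the
$\varrho$-distances between its terms have a positive lower bound. It is an
$s$-Carleson sequence if
\[
[\Lambda]_s=\Big[\sum_{\lambda\in\Lambda}\omega(\lambda)^s\delta_\lambda\Big]_s<\infty,
\]
and uniformly separated if it is both separated and $1$-Carleson. For $s\le 1$
every $s$-Carleson sequence is $1$-Carleson, while for $s>1$ every separated
sequence is $s$-Carleson. The Blaschke product $B$ of a non-empty uniformly
separated sequence $\Lambda$ satisfies
\begin{equation}\label{eq:lower}
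|B(z)|\ge c\,\varrho(z,\Lambda),\qquad z\in\D,
\end{equation}
for some $c>0$ \cite{KL}.

Finally, coefficients are measured in the spaces $X^n_s$, $n\in\N$, of those
$A\in\Hol$ for which
\[
\nm{A}_{X^n_s}^2=\big[\,|A|^2\omega^{2n-2+s}\,dm\,\big]_s<\infty .
\]
If $s>1$, then $X^n_s$ is the space $H^\infty_n$ of analytic functions with
$\omega^n|A|$ bounded. To the equation \eqref{eq:dek} we attach the quantity
\[
K_s=\sum_{j=0}^{k-1}\nm{A_j}_{X_s^{k-j}}^2 .
\]
For \eqref{eq:de2}, $K_1$ is the Carleson norm of $|A(z)|^2(1-|z|^2)^3\,dm(z)$.


\section{Results}\label{sec:results}

Section~\ref{subsec:main} contains the factorization under Carleson conditions, and
in Section~\ref{subsec:nev} these conditions are dropped. Section~\ref{subsec:can}
gives a factorization by canonical products, on which the main theorem rests.

\subsection{The main results}\label{subsec:main}

Gr\"ohn \cite[Theorem~1]{G25} proved that the non-trivial solutions of the
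equations \eqref{eq:de2} with $A\in X^2_1$ are exactly the functions $Be^g$, where
$B$ is a Blaschke product with uniformly separated zeros, $g\in\BMOA$, and
$g'=-B''/(2B')$ at these zeros. His proof combines the uniform separation of zeros,
due to Gr\"ohn and Nicolau \cite{GN}, with an estimate of Bishop and Jones
\cite{BJ} for the Schwarzian derivative. Both tools belong to the second order.

Less is known for \eqref{eq:dek}. Gr\"ohn, Huusko and R\"atty\"a
\cite[Theorem~1]{GHR} showed that the zeros of maximal multiplicity form a finite
union of uniformly separated sequences if the measures $|A_j|\omega^{k-j-1}dm$ are
Carleson measures. (They treat $k=3$ and note that the argument extends.) That
hypothesis is stronger than $K_1<\infty$. Our main theorem accounts for all zeros,
and for the zero-free factor as well.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $0<s\le1$. If $K_s<\infty$, then every non-trivial solution of
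\eqref{eq:dek} has the form $f=Be^g$, where $B$ is a Blaschke product whose
zero-sequence $\Lambda$ is a union of $k-1$ uniformly separated sequences, and
\begin{equation}\label{eq:main}
[\Lambda]_s+\nm{g}_{Q_s}\le C\,(1+K_s).
\end{equation}
The constant $C$ depends only on $k$ and $s$.

In the other direction, let $B$ be the Blaschke product of an $s$-Carleson sequence
which is a union of $k-1$ separated sequences, and let $g\in Q_s$. Then $Be^g$
solves an equation \eqref{eq:dek} with $K_s<\infty$.
\end{theorem}

No interpolation condition appears here, since $A_{k-1}$ is not required to vanish.
The condition returns for \eqref{eq:de2}; see Corollary~\ref{cor:second}.

By \cite[Corollary~2]{G25}, solutions of \eqref{eq:de2} with $A\in X_1^2$ lie in
$H^p$ for some unspecified $p>0$; small norms were treated earlier in \cite{R}. The
John--Nirenberg theorem provides an absolute constant $c>0$ such that
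\begin{equation}\label{eq:JN}
e^g\in H^p\quad\text{whenever}\quad p\,\nm{g}_{Q_1}\le c .
\end{equation}
Hence \eqref{eq:main} yields an explicit range of exponents.

\begin{corollary}\label{cor:hardy}
There is $c=c(k)>0$ such that, if $K_1<\infty$, then all solutions of
\eqref{eq:dek} belong to $H^p$ for $0<p\le c/(1+K_1)$.
\end{corollary}

Since $K_1$ is the square of a norm, one might expect $K_1^{1/2}$ in place of
$K_1$. This is correct for zero-free solutions, by \eqref{eq:can} below, but false
in general. In Section~\ref{sec:examples} we construct, for every $k\ge 2$,
equations with $K_1$ arbitrarily large which have a solution outside $H^{C/K_1}$.
For $k=2$ they are of the form \eqref{eq:de2}. Thus Corollary~\ref{cor:hardy}, and
the bound for $g$ in \eqref{eq:main} with $s=1$, have the optimal order as
$K_1\to\infty$.

\subsection{Beyond Carleson measures}\label{subsec:nev}

All solutions of \eqref{eq:de2} belong to the Nevanlinna class if
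$\int_\D|A|^{1/2}dm<\infty$, by Pommerenke \cite[Theorem~5]{P}, or if
$\int_\D|A|\,\omega\,dm<\infty$, by Heittokangas \cite[Theorem~4.5]{H}. Gr\"ohn,
Nicolau and R\"atty\"a \cite[Proposition~5]{GNR} showed that zero-free solutions
are outer if
\begin{equation}\label{eq:GNR}
\int_\D|A(z)|^2(1-|z|^2)^3\,dm(z)<\infty .
\end{equation}
After that proposition they raise the problem of showing that \eqref{eq:GNR},
possibly together with $A\in H^\infty_2$, places all solutions in the Nevanlinna
class. The next theorem does this without the extra assumption. Its hypothesis
follows from each of the three conditions just mentioned.

\begin{theorem}\label{thm:nev}
Suppose that
\begin{equation}\label{eq:nev}
\int_\D\min\Big\{|A_j(z)|^2(1-|z|^2)^{2(k-j)-1},\ |A_j(z)|^{\frac1{k-j}}\Big\}\,dm(z)<\infty
\end{equation}
for $j=0,\dots,k-1$. Then every non-trivial solution of \eqref{eq:dek} is the
product of a Blaschke product and an outer function.
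\end{theorem}

Already for \eqref{eq:de2}, neither of the exponents $2$ and $1/2$ can be improved;
see Section~\ref{sec:examples}.

\subsection{Canonical products and Wronskians}\label{subsec:can}

When $A\in H^\infty_2$, the zeros of a solution of \eqref{eq:de2} may violate the
Blaschke condition \cite{G17}, and the factorization in \cite[Theorem~3]{G25} is
limited to solutions whose zeros are assumed to be uniformly separated. We avoid
this limitation by using a product of the type introduced by Djrbashian \cite{Dj}.
Put
\[
\kappa_\lambda(z)=\frac{1-|\lambda|^2}{1-\overline\lambda z},\qquad
\Pi_\Lambda=\prod_{\lambda\in\Lambda}(1-\kappa_\lambda)\,e^{\kappa_\lambda},
\]
where $1-\kappa_\lambda=\overline\lambda\varphi_\lambda$ is to be replaced by $z$
if $\lambda=0$. The product converges when $\sum\omega(\lambda)^2<\infty$, its
zero-sequence is $\Lambda$, and
\begin{equation}\label{eq:logder}
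\frac{\Pi_\Lambda'(z)}{\Pi_\Lambda(z)}=\sum_{\lambda\in\Lambda}\frac{\kappa_\lambda(z)^2}{z-\lambda}.
\end{equation}
If $\Lambda$ is the zero-sequence of a Blaschke product $B$, then for some constant
$c\ne0$
\begin{equation}\label{eq:PiB}
\Pi_\Lambda=c\,B\,e^{\sigma_\Lambda},\qquad
\sigma_\Lambda=\sum_{\lambda\in\Lambda}\kappa_\lambda .
\end{equation}

One solution does not determine the equation \eqref{eq:dek}. However, the
coefficient condition itself can be characterized by factorizing Wronskians.

\begin{theorem}\label{thm:can}
Let $0<s<2$, let $f_1,\dots,f_k$ be a solution base of \eqref{eq:dek}, and let
$W_m$ be the Wronskian of $f_1,\dots,f_m$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $K_s<\infty$;
\item[\rm(ii)] for $m=1,\dots,k$ we have $W_m=\Pi_{\Lambda_m}e^{h_m}$, where
$\Lambda_m$ is an $s$-Carleson sequence and $h_m\in Q_s$.
\end{enumerate}
For $s\le1$ the products in {\rm(ii)} may be replaced by Blaschke products.
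If {\rm(i)} holds, then every non-trivial solution has the form $f=\Pi_\Lambda e^h$,
where $\Lambda$ is a union of $k-1$ separated sequences and
\begin{equation}\label{eq:can}
[\Lambda]_s+\nm{h}_{Q_s}^2\le C(k,s)\,(1+K_s).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:second}
Let $0<s<2$. A function $f$ is a non-trivial solution of \eqref{eq:de2} for some
$A\in X_s^2$ if and only if $f=\Pi_\Lambda e^h$, where $\Lambda$ is a separated
$s$-Carleson sequence, $h\in Q_s$, and
\[
h'(\lambda)=-\frac{\Pi_\Lambda''(\lambda)}{2\,\Pi_\Lambda'(\lambda)},\qquad\lambda\in\Lambda .
\]
For $s\le1$ the same holds with the Blaschke product in place of $\Pi_\Lambda$.
\end{corollary}

The case $s=1$ is \cite[Theorem~1]{G25}. The case $s>1$ describes all solutions for
$A\in H^\infty_2$. For $s<1$ it was shown in \cite{G17} that separated $s$-Carleson
sequences occur as zero-sequences, and by Corollary~\ref{cor:second} there are no
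others. When $\Lambda$ is empty, the corollary compares the pre-Schwarzian and
Schwarzian derivatives of a locally univalent function. For that comparison see
\cite{AZ,BJ}, \cite[Theorem~4]{GNR} and \cite[Theorem~5.8]{MT} in the case of
$\BMOA$, and \cite{PP} for $Q_s$ and univalent functions.

The proofs make no use of the Schwarzian derivative. Where the coefficients are
small, a solution is close to a polynomial of bounded degree, and such a polynomial
is nearly constant on most Whitney boxes of any given size. Lemma~\ref{lem:key}
turns this observation into a square function estimate. Its proof is a scale by
scale iteration in the manner of Campanato \cite{C}. Related ideas are Dorronsoro's
use of local polynomial approximation \cite{Do} and the approximation by M\"obius
maps in \cite{BJ}.


\section{Proofs of the results}

After some preparation we prove Theorem~\ref{thm:can}, and then
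Theorems~\ref{thm:main} and~\ref{thm:nev}. The constants in $\lesssim$ and $\simeq$
may depend on fixed parameters such as $k,s,n,R$. Unless we say otherwise, they do
not depend on the functions, sequences or arcs involved.

\subsection{Dyadic notation}

The letters $I,J$ now denote half-open dyadic arcs, $\partial\D$ included, and
$\mathcal D_N(I)$ is the set of $J\subset I$ with $|J|=2^{-N}|I|$. If $\zeta_J$ is
the midpoint of $J$, put
\[
z_J=(1-|J|)\zeta_J,\qquad T_J=\{r\zeta:\zeta\in J,\ 1-|J|\le r<1-|J|/2\}.
\]
The boxes $T_J$ partition $\D$. Let $\beta=\operatorname{artanh}\varrho$ be the
hyperbolic distance, and $D(a,R)=\{z:\beta(z,a)<R\}$. For $z\in D(a,R)$ and
$w\in\D$ we have $\omega(z)\simeq\omega(a)$ and
$|1-\overline wz|\simeq|1-\overline wa|$. Fix an absolute constant $R_0$ such that
$T_J\subset D(z_J,R_0-1)$ for all $J$, and write
\[
D_J=D(z_J,R_0),\qquad R_1=3R_0+1 .
\]
We call the substitution $z=z_J+|J|w$ \emph{rescaling at $J$}. For $R\ge R_0$ it
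turns $D(z_J,R)$ into a Euclidean disc which contains $\{|w|\le c_0\}$ and is
contained in $\{|w|\le C(R)\}$. Here $c_0>0$ is absolute.

For $\Phi\colon\D\to[0,\infty]$ define
\[
\nm{\Phi}_s^2=\sup_I\frac1{|I|^s}\sum_{J\subset I}\Big(\sup_{T_J}\Phi\Big)^2|J|^s .
\]
A family $\gamma=(\gamma_J)$ of non-negative numbers is identified with the
function equal to $\gamma_J$ on $T_J$. We shall use three elementary properties.
\begin{enumerate}
\item[(P1)] We have $\sup\Phi\le\nm\Phi_s$, and the function
$z\mapsto\sup_{D(z,R)}\Phi$ has norm $\lesssim\nm\Phi_s$. Indeed, only boundedly
many boxes, all of comparable size, lie within distance $R$ of a given box.
\item[(P2)] For $A\in\Hol$ we have $\nm{A}_{X^n_s}\simeq\nm{\omega^n|A|}_s$, by the
sub-mean value property of $|A|^2$. Hence $H^\infty X^n_s\subset X^n_s$ and
$X^n_sX^l_s\subset X^{n+l}_s$. By Cauchy's estimate and (P1),
$\nm{A'}_{X_s^{n+1}}\lesssim\nm{A}_{X^n_s}$.
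\item[(P3)] If $n_J$ is the number of terms of $\Lambda$ in $T_J$, then
$[\Lambda]_s\simeq\nm{(n_J^{1/2})}_s^2$.
\end{enumerate}
We also need the standard estimate \cite[Theorem~1.7]{HKZ}
\begin{equation}\label{eq:FR}
\int_\D\frac{\omega(z)^\alpha\,dm(z)}{|1-\overline az|^{2+\alpha+\tau}}
\lesssim\omega(a)^{-\tau},\qquad \alpha>-1,\quad\tau>0 .
\end{equation}
Let
\[
G_t(z,w)=\frac{\omega(z)\,\omega(w)^t}{|1-\overline wz|^{t+1}} .
\]
Comparing the sum with an integral, we see from \eqref{eq:FR} that
\begin{equation}\label{eq:G2}
\sum_JG_2(z,z_J)\lesssim1,\qquad z\in\D .
\end{equation}
Estimates of the following kind are familiar from the decomposition theorems for
$\BMOA$ and $Q_s$ \cite{RS,WX}.

\begin{lemma}\label{lem:sum}
\begin{enumerate}
\item[\rm(i)] If $0<s<t$ and $\Phi=\sum_J\gamma_J^2G_t(\cdot,z_J)$, then
$\nm{\Phi^{1/2}}_s\lesssim\nm\gamma_s$.
\item[\rm(ii)] If $0<s<2$, then
$\nm{\sum_J\gamma_JG_2(\cdot,z_J)}_s\lesssim\nm\gamma_s$.
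\item[\rm(iii)] If $0<s\le1$ and $\Lambda$ is $s$-Carleson, then
$\nm{\sigma_\Lambda}_{Q_s}\lesssim[\Lambda]_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\nm\gamma_s=1$. The values of $\Phi$ on any one box are comparable, so it
suffices to show that $\int_{S(I)}\Phi\,\omega^{s-2}dm\lesssim|I|^s$. Note that
\begin{equation}\label{eq:annuli}
\sum_{|1-\overline z_Jz_I|\le r}\gamma_J^2|J|^s\lesssim r^s,\qquad r\ge|I| .
\end{equation}
By \eqref{eq:FR}, $\int_\D G_t(\cdot,z_J)\,\omega^{s-2}dm\lesssim|J|^s$. Hence the
terms with $|1-\overline z_Jz_I|\le C_0|I|$ contribute $\lesssim|I|^s$. If $C_0$ is
a large absolute constant, then for $z\in S(I)$ the other terms add up to at most a
constant times
\[
\omega(z)\sum_{|1-\overline z_Jz_I|>C_0|I|}\frac{\gamma_J^2|J|^s}{|1-\overline z_Jz_I|^{s+1}}
\lesssim\frac{\omega(z)}{|I|},
\]
by \eqref{eq:annuli} with $r=2^i|I|$, $i\in\N$. It remains to note that
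$\int_{S(I)}\omega^{s-1}dm\lesssim|I|^{s+1}$.

(ii) Apply the Cauchy--Schwarz inequality, \eqref{eq:G2}, and (i) with $t=2$.

(iii) We have $\omega|\sigma_\Lambda'|\lesssim\Phi=\sum_Jn_JG_1(\cdot,z_J)$. If
$s<1$, then (P1), (i) and (P3) give
$\nm\Phi_s\le\nm{\Phi^{1/2}}_s^2\lesssim[\Lambda]_s$. Let $s=1$. The Cauchy pairing
of a polynomial $P$ with $\sigma_\Lambda$ equals $\sum\omega(\lambda)P(\lambda)$,
and its modulus is $\lesssim[\Lambda]_1\nm{P}_{H^1}$ by Carleson's embedding
theorem. The claim follows from the duality of $H^1$ and $\BMOA$.
\end{proof}

\subsection{From polynomials to constants}

For a disc $D$ with closure in $\D$, let $\nm f_D=\sup_D|f|$. For $f\in\Hol$,
$f\not\equiv0$, define the relative error of polynomial approximation
\[
E_n(f;D)=\min_{\deg P\le n}\frac{\nm{f-P}_D}{\nm f_D}\in[0,1],
\qquad b_J(f)=E_0(f;D_J).
\]
Since $E_n(f;D)$ is the distance from $f/\nm f_D$ to a linear subspace,
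\begin{equation}\label{eq:pert}
|E_n(f;D)-E_n(F;D)|\le 2\,\frac{\nm{f-F}_D}{\nm F_D}.
\end{equation}
The next lemma is the central step. It involves no differential equation, and no
assumption on the growth or the zeros of $f$.

\begin{lemma}\label{lem:key}
Let $n\in\N$ and $s>0$. There is $R=R(n,s)\ge R_1$ such that, for all $f\in\Hol$,
$f\not\equiv0$, and all $I$,
\[
\sum_{J\subset I}b_J(f)^2|J|^s\lesssim|I|^s+\sum_{J\subset I}E_n\big(f;D(z_J,R)\big)^2|J|^s .
\]
\end{lemma}

\begin{proof}
We first show that there is $C_1=C_1(n)$ such that
\begin{equation}\label{eq:poly}
\sum_{J\in\mathcal D_N(I)}b_J(P)^2\le C_1\,b_I(P)^2
\end{equation}
for all $N\ge1$, all $I$, and all polynomials $P\not\equiv0$ of degree at most $n$.
Write $P(z_J+|J|w)=\sum_ip_{J,i}w^i$. By the equivalence of norms on polynomials of
degree at most $n$,
\[
b_J(P)\simeq\frac{\max_{i\ge1}|p_{J,i}|}{\max_{i\ge0}|p_{J,i}|}.
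\]

Suppose that $b_I(P)\le\eta$, where $\eta=\eta(n)>0$ is small. Then
$|p_{I,i}|\lesssim b_I(P)|p_{I,0}|$ for $i\ge1$. For $J\in\mathcal D_N(I)$ we have
$P(z_J+|J|w)=\sum_ip_{I,i}(u+2^{-N}w)^i$ with $|u|\lesssim1$. Therefore
$|p_{J,0}|\ge|p_{I,0}|/2$ if $\eta$ is small enough, and
$|p_{J,i}|\lesssim2^{-N}b_I(P)|p_{I,0}|$ for $i\ge1$. Thus
$b_J(P)\lesssim2^{-N}b_I(P)$, which gives \eqref{eq:poly}.

Suppose that $b_I(P)>\eta$, and let $\lambda$ run through the zeros of $P$ in $\C$.
We claim that
\[
b_J(P)^2\lesssim\sum_\lambda\min\Big\{1,\frac{|J|^2}{|z_J-\lambda|^2}\Big\}.
\]
This is trivial if some zero is within distance $|J|$ of $z_J$. Otherwise it
follows by expanding $P(z_J+|J|w)=P(z_J)\prod_\lambda(1+|J|w/(z_J-\lambda))$. The
points $z_J$, $J\in\mathcal D_N(I)$, are equally spaced on a circle, and for
$r\geq1$ a Euclidean disc of radius $r|J|$ contains $\lesssim r$ of them. Hence each
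zero contributes $\lesssim1$ to the sum over $J$. Since $b_I(P)>\eta$, we obtain
\eqref{eq:poly} again.

Fix $N$ so that $4C_12^{-Ns}\le1/2$. Then fix $R\ge R_1$ so that, for all $I$, the
disc $D^*=D(z_I,R)$ contains every $D_J$ with $J\in\mathcal D_N(I)$. Write
$e_I=E_n(f;D^*)$. We claim that
\begin{equation}\label{eq:step}
\sum_{J\in\mathcal D_N(I)}b_J(f)^2|J|^s\le\tfrac12\,b_I(f)^2|I|^s+C_2\,e_I^2|I|^s
\end{equation}
with $C_2=C_2(n,s)$. If $e_I>1/2$, this holds because $b_J(f)\le1$. Otherwise let
$P$ attain the minimum that defines $e_I$. Then $\nm P_{D^*}\ge\nm f_{D^*}/2$.
Moreover $\nm P_{D^*}\lesssim\nm P_{D_J}$ for $J\in\mathcal D_N(I)\cup\{I\}$, by the
equivalence of norms. For these $J$, \eqref{eq:pert} gives
$|b_J(f)-b_J(P)|\lesssim e_I$. By \eqref{eq:poly},
\[
\sum_{J\in\mathcal D_N(I)}b_J(f)^2\le2C_1b_I(P)^2+Ce_I^2\le4C_1b_I(f)^2+C'e_I^2 .
\]
Multiplication by $2^{-Ns}|I|^s$ proves \eqref{eq:step}.

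Finally, let $x_i$ and $y_i$ be the sums of $b_J(f)^2|J|^s$ and $e_J^2|J|^s$,
respectively, over $J\in\mathcal D_i(I)$. By \eqref{eq:step},
$x_{i+N}\le x_i/2+C_2y_i$. Hence, for every $M$,
\[
\sum_{i=0}^Mx_i\le2\sum_{i=0}^{N-1}x_i+2C_2\sum_{i=0}^\infty y_i .
\]
The first sum on the right is $\lesssim|I|^s$. Let $M\to\infty$.
\end{proof}

\subsection{Local estimates}

For $f\in\Hol$, $f\not\equiv0$, let $n_J$ be the number of zeros of $f$ in $T_J$,
and put
\begin{equation}\label{eq:quant}
b_J=b_J(f),\qquad
\gamma_J=\frac1{|J|}\int_{T_J}\Big|\frac{f'}f\Big|\,dm,\qquad
\nu_J=\log\frac{\nm f_{D(z_J,R_1)}}{\nm f_{D_J}} .
\end{equation}
We call $J$ \emph{flat} if $b_J\le1/4$. We also use the operator
\[
\mathcal PH(z)=\frac2\pi\int_\D\frac{\omega(w)H(w)}{(1-\overline wz)^3}\,dm(w),
\]
which acts on $L^2(\omega\,dm)$ as the orthogonal projection onto the analytic
functions. Part (iii) of the next lemma is a form of Djrbashian's representation
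\cite{Dj}.

\begin{lemma}\label{lem:local}
Let $f\in\Hol$, $f\not\equiv0$, have zero-sequence $\Lambda$.
\begin{enumerate}
\item[\rm(i)] If $J$ is flat, then $n_J=0$ and $|J|\sup_{T_J}|f'/f|\lesssim b_J$.
\item[\rm(ii)] For every $J$ we have $n_J+\gamma_J\lesssim\nu_J$.
\item[\rm(iii)] If $\sum\omega(\lambda)^2<\infty$ and $f'/f\in L^1(\omega\,dm)$,
then $f=\Pi_\Lambda e^h$, where $h'=\mathcal P(f'/f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\nm f_{D_J}=1$ and choose a constant $c$ with $\nm{f-c}_{D_J}=b_J$. Then
$|c|\ge3/4$, so $|f|\ge1/2$ in $D_J$. Apply Cauchy's estimate to $f-c$.

(ii) Choose $a\in\overline{D_J}$ with $|f(a)|=\nm f_{D_J}$. Then
$T_J\subset D(a,2R_0)$ and $D(a,2R_0+1)\subset D(z_J,R_1)$. With $r=\tanh(2R_0+1)$,
the function $F(w)=f(\varphi_a(rw))/\nm f_{D(z_J,R_1)}$ is bounded by one in $\D$,
and $|F(0)|=e^{-\nu_J}$. Write $F$ as a Blaschke product with zeros $w_i$ times
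$e^u$, where $\re u\le0$. Then $\sum_i\log(1/|w_i|)+|\re u(0)|=\nu_J$, and
\[
\Big|\frac{F'(w)}{F(w)}\Big|\le\sum_i\frac{1-|w_i|^2}{|w-w_i|(1-|w|)}+\frac{2|\re u(0)|}{(1-|w|)^2}.
\]
Hence, on the disc $|w|\le r^{-1}\tanh(2R_0)<1$, both the number of zeros of $F$ and
the area integral of $|F'/F|$ are $\lesssim\nu_J$. The image of this disc under
$w\mapsto\varphi_a(rw)$ covers $T_J$, and the derivative of this map has modulus
$\simeq|J|$. A change of variable gives (ii).

(iii) Put $H=f'/f$, fix $z\in\D\setminus\Lambda$, and let
\[
U(w)=\frac1{z-w}\Big(\frac{1-|w|^2}{1-\overline wz}\Big)^2,
\qquad\text{so that}\qquad
\frac{\partial U}{\partial\overline w}=\frac{2\,\omega(w)}{(1-\overline wz)^3},\quad w\ne z .
\]
If $|z|<r<1$ and $f$ has no zeros on $|w|=r$, Stokes' formula gives
\[
\frac1{2\pi i}\int_{|w|=r}UH\,dw
=-H(z)+\sum_{|\lambda|<r}\frac{\kappa_\lambda(z)^2}{z-\lambda}
+\frac2\pi\int_{|w|<r}\frac{\omega(w)H(w)}{(1-\overline wz)^3}\,dm(w).
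\]
The left side is $O\big((1-r)^2\int_{|w|=r}|H|\,|dw|\big)$. Since
$H\in L^1(\omega\,dm)$, it tends to zero along some sequence $r\to1^-$. By
\eqref{eq:logder}, $H=\Pi_\Lambda'/\Pi_\Lambda+\mathcal PH$.
\end{proof}

The differential equation enters through the next lemma. Given $R\ge R_1$, put
\[
t_{j,J}=|J|^{k-j}\nm{A_j}_{D(z_J,R)},\qquad
a_J=\max_{0\le j<k}t_{j,J},\qquad
\widetilde a_J=\max_{0\le j<k}t_{j,J}^{1/(k-j)} .
\]

\begin{lemma}\label{lem:ode}
Let $W$ be the Wronskian of $m$ linearly independent solutions of \eqref{eq:dek},
where $1\le m\le k$, and let $\nu_J$ be defined by \eqref{eq:quant} with $f=W$.
\begin{enumerate}
\item[\rm(i)] $E_{k^2}(W;D(z_J,R))\lesssim\min\{1,a_J\}$.
\item[\rm(ii)] If $m=1$, then $\nu_J\lesssim1+\widetilde a_J$.
\item[\rm(iii)] If $\sup_Ja_J<\infty$, then $\sup_J\nu_J<\infty$, and the
zero-sequence of each non-trivial solution is a union of $k-1$ separated sequences.
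\end{enumerate}
\end{lemma}

\begin{proof}
Rescale at $J$. The disc $D(z_J,R)$ becomes a disc $\Omega$, on which the $j$th
coefficient of the rescaled equation is bounded by $t_{j,J}$. Rescaling, and a
change of basis in the span of the $m$ solutions, only multiply the Wronskian by a
non-zero constant. So we may work with $W=W(y_1,\dots,y_m)$, where the $y_i$ solve
the rescaled equation and their initial vectors $(y_i(0),\dots,y_i^{(k-1)}(0))$ are
orthonormal in $\C^k$.

Let $M=1+\widetilde a_J$. Since $t_{j,J}\le M^{k-j}$, the vector
$Y=(M^{-j}y_i^{(j)})_{j=0}^{k-1}$ satisfies $|Y'|\lesssim M|Y|$ in $\Omega$, and
$|Y(0)|\le1$. Gronwall's lemma on segments from the origin gives
\begin{equation}\label{eq:gron}
|y_i^{(j)}|\le M^je^{CM}\quad\text{in }\Omega,\qquad0\le j<k .
\end{equation}

(i) We may assume that $a_J\le1$, so that $M\le2$. By \eqref{eq:gron} and the
equation, $|y_i^{(k)}|\lesssim a_J$ in $\Omega$. If $p_i$ is the Taylor polynomial
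of $y_i$ at the origin of degree at most $k-1$, then
$|y_i^{(j)}-p_i^{(j)}|\lesssim a_J$ in $\Omega$ for $j<k$. Thus
$P=W(p_1,\dots,p_m)$ is a polynomial of degree at most $k^2$ with
$\nm{W-P}_\Omega\lesssim a_J$. The $p_i$ are linearly independent, so
$P\not\equiv0$. Since the orthonormal $m$-tuples in $\C^k$ form a compact set,
$\max_{|w|\le c_0}|P|\gtrsim1$. Now use \eqref{eq:pert}.

(ii) Cauchy's estimates give $\max_{|w|\le c_0}|y_1|\gtrsim1$. Combine this with
\eqref{eq:gron}.

(iii) By \eqref{eq:gron}, the $y_i$ and $W$ are bounded in $\Omega$ uniformly in
$J$. Suppose that $\max_{|w|\le c_0}|W|\to0$ along a sequence of arcs. Montel's
theorem then produces $m$ analytic functions in $|w|<c_0$ with orthonormal initial
vectors and identically vanishing Wronskian, which is impossible. So
$\sup_J\nu_J<\infty$.

Let $f$ be a non-trivial solution. We claim that, for some $\varepsilon>0$, no disc
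$D(u,\varepsilon)$ contains $k$ zeros of $f$. Otherwise there are discs
$D(u_i,1/i)$ containing $k$ zeros each. Multiply $f(u_i+\omega(u_i)w)$ by a constant
so that its initial vector has length one. In $|w|<1/4$ these functions solve
equations with uniformly bounded coefficients, so they are uniformly bounded. A
subsequence converges to a function whose initial vector has length one. By
Hurwitz's theorem the limit vanishes to order at least $k$ at the origin, a
contradiction.

Now distribute the zeros, one at a time, into $k-1$ classes. Each zero has at most
$k-2$ others at distance less than $\varepsilon$, so it can be put in a class
containing none of them.
\end{proof}

For the converse assertions we need one more tool. Let $0<s<2$ and let $\Lambda$ be
an $s$-Carleson sequence. Let $\chi_\varepsilon$ be the characteristic function of
$\{z:\beta(z,\Lambda)\ge\varepsilon\}$. Denote by $Y^n$ the linear space of
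functions $F$ analytic in $\D\setminus\Lambda$ such that
$\nm{\omega^n|F|\chi_\varepsilon}_s<\infty$ for all $\varepsilon>0$. By (P1), (P2)
and Cauchy's estimate, $X^n_s\subset Y^n$, $Y^nY^l\subset Y^{n+l}$, and
differentiation maps $Y^n$ into $Y^{n+1}$.

\begin{lemma}\label{lem:Y}
We have $Y^n\cap\Hol=X^n_s$. Moreover, $\Pi_\Gamma'/\Pi_\Gamma\in Y^1$ for every
subsequence $\Gamma$ of $\Lambda$.
\end{lemma}

\begin{proof}
By (P1) and (P3) there is $L$ such that every disc $D(z,2)$ contains at most $L$
terms of $\Lambda$. Let $\varepsilon=1/(2L+2)$. For each $z$ there is $0<r<1$ which
differs by at least $\varepsilon$ from all the numbers $\beta(z,\lambda)$, and then
$\chi_\varepsilon=1$ on $\partial D(z,r)$. For $F\in\Hol$ the maximum principle
gives
\[
\omega(z)^n|F(z)|\lesssim\sup_{D(z,1)}\omega^n|F|\chi_\varepsilon .
\]
The first assertion follows from (P1) and (P2). By \eqref{eq:logder},
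\begin{equation}\label{eq:Piest}
\omega(z)\Big|\frac{\Pi_\Gamma'(z)}{\Pi_\Gamma(z)}\Big|
\le\sum_{\lambda\in\Gamma}\frac{G_2(z,\lambda)}{\varrho(z,\lambda)} .
\end{equation}
The counting numbers $n_J$ of $\Lambda$ are bounded, so $\nm{(n_J)}_s<\infty$ by
(P3). Lemma~\ref{lem:sum}(ii) yields
\begin{equation}\label{eq:GLambda}
\Big\lVert\sum_{\lambda\in\Lambda}G_2(\cdot,\lambda)\Big\rVert_s<\infty,
\end{equation}
and the second assertion follows.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:can}]
Assume (i), and take $R=R(k^2,s)$ from Lemma~\ref{lem:key}. By (P1) and (P2),
$\nm{(a_J)}_s^2\lesssim K_s$; in particular $\sup_Ja_J<\infty$. Consider $n_J$ and
the quantities \eqref{eq:quant} for the function $W_m$. Lemmas~\ref{lem:key}
and~\ref{lem:ode}(i) give
\begin{equation}\label{eq:b}
\nm{(b_J)}_s^2\lesssim1+K_s .
\end{equation}
Using Lemma~\ref{lem:local}(i) for flat arcs and Lemma~\ref{lem:local}(ii) for the
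others, we get
\begin{equation}\label{eq:ngamma}
n_J+\gamma_J^2\lesssim b_J^2(1+\nu_J)^2 .
\end{equation}
The $\nu_J$ are bounded by Lemma~\ref{lem:ode}(iii). Hence the zero-sequence
$\Lambda_m$ of $W_m$ is $s$-Carleson, and $\nm\gamma_s<\infty$. In particular
$\sum_{\Lambda_m}\omega(\lambda)^2<\infty$ and
$\int_\D|W_m'/W_m|\,\omega\,dm\lesssim\sum_J\gamma_J|J|^2<\infty$. By
Lemma~\ref{lem:local}(iii), $W_m=\Pi_{\Lambda_m}e^{h_m}$ with
\[
\omega|h_m'|\lesssim\sum_J\gamma_JG_2(\cdot,z_J).
\]
Lemma~\ref{lem:sum}(ii) shows that $\nm{h_m}_{Q_s}\lesssim\nm\gamma_s$. This proves
(ii).

Any non-trivial solution is the function $W_1$ of some solution base. For it,
Lemma~\ref{lem:ode}(ii) gives $\nu_J\lesssim1+a_J$. Since $b_J\le1$,
\eqref{eq:ngamma} becomes $n_J+\gamma_J^2\lesssim b_J^2+a_J^2$. Together with
\eqref{eq:b} this yields \eqref{eq:can}. The splitting of the zeros is in
Lemma~\ref{lem:ode}(iii).

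Now assume (ii), and form the spaces $Y^n$ for the union $\Lambda$ of
$\Lambda_1,\dots,\Lambda_k$. Put $W_0=1$ and
$u_m=W_m'/W_m-W_{m-1}'/W_{m-1}$. Then $u_m\in Y^1$ by Lemma~\ref{lem:Y}. We use the
classical Frobenius factorization
\[
\partial^k+A_{k-1}\partial^{k-1}+\dots+A_0=(\partial-u_k)\cdots(\partial-u_1),
\qquad\partial=\frac d{dz}.
\]
To verify it, note that $L_my=W(f_1,\dots,f_m,y)/W_m$ defines the unique monic
operator of order $m$ which annihilates $f_1,\dots,f_m$. Since
$L_{m-1}f_m=W_m/W_{m-1}$, we have $L_m=(\partial-u_m)L_{m-1}$. On expanding the
product we find that $A_j\in Y^{k-j}$. As $A_j$ is analytic, Lemma~\ref{lem:Y} gives
$A_j\in X_s^{k-j}$, which is (i).

The statement about Blaschke products follows from \eqref{eq:PiB} and
Lemma~\ref{lem:sum}(iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:second}]
For either kind of product, the interpolation condition says that $f''$ vanishes at
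the zeros of $f$, which are simple. Equivalently, $A=-f''/f$ is analytic. For a
solution base of \eqref{eq:de2} with $f_1=f$ we have $W_1=f$, and $W_2$ is a
non-zero constant. Both implications therefore follow from Theorem~\ref{thm:can}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:can} and \eqref{eq:PiB}, $f=Be^g$, where $g-h-\sigma_\Lambda$ is
constant. The estimate \eqref{eq:main} follows from \eqref{eq:can} and
Lemma~\ref{lem:sum}(iii). The $k-1$ separated parts of $\Lambda$ are $1$-Carleson,
and hence uniformly separated.

We turn to the converse, where constants may depend on the given functions. Write
$\Lambda=\Lambda_1\cup\dots\cup\Lambda_{k-1}$ and $B=B_1\cdots B_{k-1}$, where $B_i$
has the uniformly separated zero-sequence $\Lambda_i$. Since
$B'=B(\Pi_\Lambda'/\Pi_\Lambda-\sigma_\Lambda')$, Lemmas~\ref{lem:sum}(iii)
and~\ref{lem:Y} show that $B'\in X^1_s$. Thus $B^{(j)}\in X^j_s$ for all $j\ge1$.

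We claim that for each $\lambda\in\Lambda$ there is
$j=j(\lambda)\in\{1,\dots,k-1\}$ with
\begin{equation}\label{eq:jet}
\omega(\lambda)^j|B^{(j)}(\lambda)|\gtrsim1 .
\end{equation}
The function $y(w)=B(\lambda+\omega(\lambda)w)$ is bounded by one in $|w|<1/2$, and
$y(0)=0$. For all $r$ below a threshold independent of $\lambda$, it has at most
$k-1$ zeros in $|w|\le2r$. So some point of $|w|\le r$ has distance $\gtrsim r$ from
all its zeros. Applying \eqref{eq:lower} to each $B_i$, and then Taylor's formula,
we obtain
\[
r^{k-1}\lesssim\max_{|w|\le r}|y(w)|\lesssim\max_{1\le j<k}|y^{(j)}(0)|+r^k
\]
with constants independent of $r$ and $\lambda$. A small fixed $r$ gives
\eqref{eq:jet}.

Next we show that, for each $i$, every $F\in X^k_s$ can be written as
\begin{equation}\label{eq:div}
F=\sum_{j=1}^{k-1}U_jB^{(j)}+B_i\widetilde F,\qquad U_j\in X_s^{k-j},\quad\widetilde F\in X^k_s .
\end{equation}
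For $\lambda\in\Lambda_i$ let $B_{i,\lambda}=B_i/\varphi_\lambda$. Then
$|B_{i,\lambda}|\le1$, and $|B_{i,\lambda}(\lambda)|\gtrsim1$ by \eqref{eq:lower}.
Define
\[
U_j=\sum_{\lambda\in\Lambda_i,\ j(\lambda)=j}
\frac{F(\lambda)}{B^{(j)}(\lambda)}\,\frac{B_{i,\lambda}}{B_{i,\lambda}(\lambda)}\,
\kappa_\lambda^{\,k-j+2}.
\]
By \eqref{eq:jet}, $|F(\lambda)/B^{(j)}(\lambda)|\lesssim\omega(\lambda)^{j-k}$.
Therefore $\omega^{k-j}|U_j|\lesssim\sum_{\lambda\in\Lambda}G_2(\cdot,\lambda)$, and
$U_j\in X_s^{k-j}$ by \eqref{eq:GLambda}. The function $F-\sum_jU_jB^{(j)}$ belongs
to $X^k_s$ and vanishes on $\Lambda_i$. Its quotient $\widetilde F$ by $B_i$ is
analytic, and lies in $Y^k$ by \eqref{eq:lower}. Lemma~\ref{lem:Y} now gives
\eqref{eq:div}.

Apply \eqref{eq:div} to $F=B^{(k)}$ with $i=1$, then to the resulting
$\widetilde F$ with $i=2$, and so on up to $i=k-1$. Since multiplication by $B_i$
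preserves each $X^n_s$, we arrive at
\[
B^{(k)}=\sum_{j=0}^{k-1}V_jB^{(j)},\qquad V_j\in X_s^{k-j}.
\]
Substitute $B=e^{-g}f$ and multiply by $e^g$. By (P2) and induction,
$e^g(e^{-g})^{(n)}\in X^n_s$ for all $n\ge1$. Leibniz' rule therefore produces an
equation \eqref{eq:dek} for $f=Be^g$ with $A_j\in X^{k-j}_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nev}]
Take $R=R(k^2,1)$ from Lemma~\ref{lem:key}. Fix $j$, and put $n=k-j$ and
$\Psi(x)=\min\{x^{2n},x\}$. The integrand in \eqref{eq:nev} equals
$\Psi(\omega|A_j|^{1/n})/\omega$. The function $\Psi$ is increasing, satisfies
$\Psi(2x)\lesssim\Psi(x)$, and is comparable to the convex function which equals
$x^{2n}$ for $x\le1$ and $1+2n(x-1)$ for $x\ge1$. The subharmonicity of
$|A_j|^{1/n}$ and Jensen's inequality give
\[
|J|\,\Psi\big(t_{j,J}^{1/n}\big)\lesssim\int_{D(z_J,R+1)}\Psi\big(\omega|A_j|^{1/n}\big)\frac{dm}\omega .
\]
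These discs have bounded overlap. Hence the numbers
$\theta_J=\max_j\min\{t_{j,J}^2,\,t_{j,J}^{1/(k-j)}\}$ satisfy
$\sum_J\theta_J|J|<\infty$. Note that $\min\{1,a_J\}^2\le\theta_J$ and
$\widetilde a_J\le1+\theta_J$.

Let $f$ be a non-trivial solution with zero-sequence $\Lambda$.
Lemma~\ref{lem:ode}(i), and Lemma~\ref{lem:key} with $I=\partial\D$, show that
$\sum_Jb_J^2|J|<\infty$. If $J$ is not flat, then Lemmas~\ref{lem:local}(ii)
and~\ref{lem:ode}(ii) give
\[
n_J+\gamma_J\lesssim1+\theta_J\lesssim b_J^2+\theta_J .
\]
Since $n_J=0$ for flat arcs, $\sum_Jn_J|J|<\infty$. So $\Lambda$ is the
zero-sequence of a Blaschke product $B$. Write $f'/f=H_1+H_2$, where $H_1$ is
supported on the boxes of the flat arcs and $H_2$ on the remaining boxes. By
Lemma~\ref{lem:local}(i) and the last estimate,
\[
\int_\D|H_1|^2\omega\,dm\lesssim\sum_Jb_J^2|J|<\infty,\qquad
\int_\D|H_2|\,dm\lesssim\sum_J(b_J^2+\theta_J)|J|<\infty .
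\]
Lemma~\ref{lem:local}(iii) and \eqref{eq:PiB} now yield
$f=B\exp(\sigma_\Lambda+h_1+h_2)$ with $h_i'=\mathcal PH_i$.

The operator $\mathcal P$ is bounded on $L^2(\omega\,dm)$, so $h_1\in H^2$ by the
Littlewood--Paley identity. By \eqref{eq:FR} and Fubini's theorem it is also bounded
on $L^1(dm)$. Thus $h_2'\in L^1(dm)$, and integration along radii gives
$h_2\in H^1$. Finally, each $\re\kappa_\lambda$ is positive and harmonic on
$\overline\D$, with mean value $\omega(\lambda)$. By monotone convergence,
$\re\sigma_\Lambda$ is the Poisson integral of the integrable function
$\sum_\lambda\re\kappa_\lambda$. Hence $\log|f/B|$ is the Poisson integral of an
integrable function.
\end{proof}


\section{Examples concerning sharpness}\label{sec:examples}

\subsection*{The Hardy exponent}

For every large integer $N$ we construct $A\in\Hol$ with
$\nm A_{X_1^2}^2\lesssim N$ and a solution $f\notin H^{C/N}$ of \eqref{eq:de2}. All
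constants in the construction are absolute.

Label the dyadic arcs by finite binary words in the usual way. Let $\mathcal F$
consist of the arcs whose digits in the positions $N,2N,3N,\dots$ are zero. Then
\begin{equation}\label{eq:pack}
\sum_{J\in\mathcal F,\ J\subset I}|J|\le\sum_{i=0}^\infty2^{-\lfloor i/N\rfloor}|I|=2N|I| .
\end{equation}
Let $\chi_J$ be the characteristic function of $J$. For each $n$ we have
$\sum_{\mathcal F}\chi_J\ge n$ on a set of length at least $2^{-n/N}$. So
$\exp(N^{-1}\sum_{\mathcal F}\chi_J)$ is not integrable on $\partial\D$.

For $a\in\D$ and $\rho>R_0$, the substitution $w=\varphi_a(u)$ gives
\[
\sum_{\beta(a,z_J)\ge\rho}G_2(a,z_J)
\lesssim\int_{\beta(a,w)\ge\rho-R_0}\frac{\omega(a)\,dm(w)}{|1-\overline aw|^3}
=\int_{\tanh(\rho-R_0)\le|u|<1}\frac{dm(u)}{|1-\overline au|},
\]
which tends to zero uniformly in $a$ as $\rho\to\infty$. Fix $\rho\ge3$ so that the
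sum is at most $1/2$ for all $a$. The family $\mathcal F$ splits into an absolute
number $L$ of classes, in each of which the points $z_J$ have mutual hyperbolic
distances at least $\rho$. By H\"older's inequality, one class $\mathcal F'$
satisfies
\begin{equation}\label{eq:diverge}
\int_{\partial\D}\exp\Big(\frac LN\sum_{J\in\mathcal F'}\chi_J(\zeta)\Big)|d\zeta|=\infty .
\end{equation}
Let $\Lambda=\{z_J:J\in\mathcal F'\}$ and
$\Phi=\sum_{\lambda\in\Lambda}G_2(\cdot,\lambda)$. By \eqref{eq:G2},
\eqref{eq:pack} and Lemma~\ref{lem:sum}(ii), we have $\Phi\lesssim1$ and
$\nm\Phi_1\lesssim\sqrt N$.

We look for $f$ in the form
\[
f=\Pi_\Lambda e^h,\qquad h'=\sum_{\lambda\in\Lambda}\frac{x_\lambda\,\kappa_\lambda^3}{\omega(\lambda)},
\]
with $(x_\lambda)$ bounded. At $\mu\in\Lambda$ we have $f''(\mu)=0$ exactly when the
Laurent series of $H=f'/f$ at $\mu$ has no constant term. By \eqref{eq:logder}, this
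means that
\[
x_\mu+\sum_{\lambda\ne\mu}\frac{\omega(\mu)\kappa_\lambda(\mu)^3}{\omega(\lambda)}\,x_\lambda
=-2\overline\mu-\sum_{\lambda\ne\mu}\frac{\omega(\mu)\kappa_\lambda(\mu)^2}{\mu-\lambda}.
\]
The off-diagonal coefficients on the left have moduli $G_2(\mu,\lambda)$, whose sum
over $\lambda\ne\mu$ is at most $1/2$. The right side has modulus at most $3$, since
$\varrho(\mu,\lambda)\ge1/2$. A Neumann series in $\ell^\infty$ solves the system
with $|x_\lambda|\le6$. Then $A=-f''/f=-H'-H^2$ is analytic. Moreover
$\omega|h'|\le6\Phi$, so $\nm h_{Q_1}\lesssim\sqrt N$.

By \eqref{eq:Piest}, $\omega|H|\lesssim\Phi$ outside the discs $D(\lambda,1/2)$. The
values of $\Phi$ on a hyperbolic disc of fixed radius are comparable, and
$\Phi\lesssim1$. So Cauchy's estimate gives $\omega^2|A|\lesssim\Phi$ outside the
discs $D(\lambda,1)$. These have disjoint closures, and the maximum principle
extends the bound to $\D$. Hence $\nm A_{X_1^2}^2\lesssim N$.

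For $\zeta\in J$ we have
$\re\kappa_{z_J}(\zeta)\ge\frac12|\kappa_{z_J}(\zeta)|^2\ge c_1>0$. Thus
$\re\sigma_\Lambda\ge c_1\sum_{\mathcal F'}\chi_J$ almost everywhere on
$\partial\D$. Let $p=2L/(c_1N)$. If $N$ is large, then $e^{-h}\in H^p$ by
\eqref{eq:JN}. If also $f\in H^p$, then by \eqref{eq:PiB} the function
$e^{\sigma_\Lambda}=c^{-1}(f/B)e^{-h}$ belongs to $H^{p/2}$, contrary to
\eqref{eq:diverge}. Therefore $f\notin H^p$.

Differentiating \eqref{eq:de2} $k-2$ times, we see from (P2) that $f$ also solves an
equation \eqref{eq:dek} of any given order $k$, with $K_1\le C(k)N$.
Corollary~\ref{cor:hardy} forces $K_1\simeq N$ for large $N$. By \eqref{eq:JN}, the
function $g$ in $f=Be^g$ satisfies $\nm g_{Q_1}\gtrsim K_1$.

\subsection*{The exponents in Theorem~\ref{thm:nev}}

For \eqref{eq:de2}, condition \eqref{eq:nev} reads
$\int_\D\min\{t^2,t^{1/2}\}\,\omega^{-1}dm<\infty$, where $t=\omega^2|A|$.

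The function $f(z)=(1-z)\exp\big(-\frac{1+z}{1-z}\big)$ has a singular inner factor
and solves \eqref{eq:de2} with $A(z)=-4(1-z)^{-4}$. In this well-known example
$\int_\D t^q\omega^{-1}dm<\infty$ for all $0<q<1/2$. So the exponent $1/2$ cannot be
lowered.

Next let $g(z)=\sum_{n\ge1}n^{-1/2}z^{2^n}$. Then $e^g$ solves \eqref{eq:de2} with
$A=-g''-(g')^2$, and termwise estimation gives
$t\lesssim(\log(e/\omega))^{-1/2}$. Hence $\int_\D t^q\omega^{-1}dm<\infty$ for all
$q>2$. If $e^g$ were in the Nevanlinna class, then $g$ would lie in $H^p$ for
$p<1$, by Kolmogorov's theorem. This is impossible for a lacunary series whose
coefficients are not square summable. So the exponent $2$ cannot be raised.


\begin{thebibliography}{99}

\bibitem{AZ} K.~Astala and M.~Zinsmeister, \emph{Teichm\"uller spaces and BMOA},
Math. Ann. \textbf{289} (1991), 613--625.

\bibitem{BJ} C.~J. Bishop and P.~W. Jones, \emph{Harmonic measure, $L^2$ estimates
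and the Schwarzian derivative}, J. Anal. Math. \textbf{62} (1994), 77--113.

\bibitem{C} S.~Campanato, \emph{Propriet\`a di una famiglia di spazi funzionali},
Ann. Scuola Norm. Sup. Pisa (3) \textbf{18} (1964), 137--160.

\bibitem{Dj} M.~M. Djrbashian, \emph{On the representability problem of analytic
functions}, Soobshch. Inst. Mat. Mekh. Akad. Nauk Armyan. SSR \textbf{2} (1948),
3--40.

\bibitem{Do} J.~R. Dorronsoro, \emph{A characterization of potential spaces},
Proc. Amer. Math. Soc. \textbf{95} (1985), 21--31.

\bibitem{Du} P.~L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, 1970.

\bibitem{Ga} J.~B. Garnett, \emph{Bounded Analytic Functions}, revised first
edition, Springer, 2007.

\bibitem{G17} J.~Gr\"ohn, \emph{Solutions of complex differential equation having
zeros on pre-given sequences}, arXiv:1702.01585.

\bibitem{G25} J.~Gr\"ohn, \emph{Factorization of solutions of linear differential
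equations}, arXiv:2501.09508.

\bibitem{GHR} J.~Gr\"ohn, J.-M. Huusko and J.~R\"atty\"a, \emph{Linear differential
equations with slowly growing solutions}, Trans. Amer. Math. Soc. \textbf{370}
(2018), 7201--7227.

\bibitem{GN} J.~Gr\"ohn and A.~Nicolau, \emph{Uniform separation through
intermediate points}, arXiv:1501.06702.

\bibitem{GNR} J.~Gr\"ohn, A.~Nicolau and J.~R\"atty\"a, \emph{Mean growth and
geometric zero distribution of solutions of linear differential equations},
J. Anal. Math. \textbf{134} (2018), 747--768; arXiv:1410.2777.

\bibitem{HKZ} H.~Hedenmalm, B.~Korenblum and K.~Zhu, \emph{Theory of Bergman
Spaces}, Springer, 2000.

\bibitem{H} J.~Heittokangas, \emph{On complex differential equations in the unit
disc}, Ann. Acad. Sci. Fenn. Math. Diss. \textbf{122} (2000).

\bibitem{KL} A.~Kerr-Lawson, \emph{Some lemmas on interpolating Blaschke products
and a correction}, Canad. J. Math. \textbf{21} (1969), 531--534.

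\bibitem{MT} K.~Matsuzaki and F.~Tao, \emph{BMOA and Carleson-homogeneous Denjoy
domains}, arXiv:2611.22135.

\bibitem{PP} J.~Pau and J.~\'A. Pel\'aez, \emph{Logarithms of the derivative of
univalent functions in $Q_p$ spaces}, J. Math. Anal. Appl. \textbf{350} (2009),
184--194.

\bibitem{P} Ch.~Pommerenke, \emph{On the mean growth of the solutions of complex
linear differential equations in the disk}, Complex Variables Theory Appl.
\textbf{1} (1982), 23--38.

\bibitem{R} J.~R\"atty\"a, \emph{Linear differential equations with solutions in
Hardy spaces}, Complex Var. Elliptic Equ. \textbf{52} (2007), 785--795.

\bibitem{RS} R.~Rochberg and S.~Semmes, \emph{A decomposition theorem for BMO and
applications}, J. Funct. Anal. \textbf{67} (1986), 228--263.

\bibitem{WX} Z.~Wu and C.~Xie, \emph{Decomposition theorems for $Q_p$ spaces},
Ark. Mat. \textbf{40} (2002), 383--401.

\bibitem{X} J.~Xiao, \emph{Holomorphic $Q$ Classes}, Lecture Notes in Math.
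\textbf{1767}, Springer, 2001.

\end{thebibliography}

\end{document}
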